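# RoCK blocks of arbitrary defect for double covers of symmetric groups over a discrete valuation ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Morita equivalence class of every RoCK block of a double cover of a symmetric or alternating group over a complete discrete valuation ring of odd residue characteristic. The answer is a generalized Schur superalgebra attached to a Brauer tree order. Such a description was known over the valuation ring for abelian defect groups, and over a field for arbitrary defect groups. It yields a local model for every spin block up to derived equivalence, and a formula for decomposition numbers of RoCK blocks. We also answer, in the negative, a question of Kleshchev and Livesey on source algebra equivalences.

## 1. Introduction

Fix an odd prime $p=2\ell+1$ and a $p$-modular system $(\mathbb K,\mathcal O,\mathbb F)$, with $\mathbb F$ algebraically closed and $\mathbb K$ large enough. Let $\tilde{\mathfrak S}_n$ and $\tilde{\mathfrak A}_n$ be double covers of the symmetric and alternating groups. Let $\mathcal T_n$ be the summand of $\mathcal O\tilde{\mathfrak S}_n$ on which the central involution acts as $-1$. It is a superalgebra, with even part coming from $\tilde{\mathfrak A}_n$.

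The superblocks $B^{\rho,d}$ of $\mathcal T_n$ are indexed by a $\bar p$-core $\rho$ and a weight $d$ with $n=|\rho|+dp$. We always take $d\ge1$. Then $B^{\rho,d}$ is a block of $\tilde{\mathfrak S}_n$ and its even part $B^{\rho,d}_{\bar0}$ is a block of $\tilde{\mathfrak A}_n$. Their defect groups are isomorphic to the Sylow $p$-subgroups of $\mathfrak S_{pd}$, so they are abelian only for $d<p$. Writing $h(\rho)$ for the number of parts of $\rho$, define $\varepsilon\in\{0,1\}$ by
$$\varepsilon\equiv|\rho|-h(\rho)+d\pmod 2 .$$

For $d<p$, Broué's conjecture proposes the Brauer correspondent as a local model for such a block. For $d\geq p$ a different kind of model is needed. Turner [Tu] conjectured one for RoCK blocks of symmetric groups, and Evseev and Kleshchev [EK] proved his conjecture. This article solves the following problem for the double covers.

**Problem.** *For every $d$, describe $B^{\rho,d}$ as an $\mathcal O$-algebra, up to derived equivalence, in terms of a block of weight one.*

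Over $\mathbb F$ the answer is known. Kleshchev and Livesey [KL1] introduced $d$-Rouquier $\bar p$-cores, whose blocks are called *RoCK*, and described these blocks for $d<p$. Kleshchev [K2] described them for all $d$. Brundan and Kleshchev [BK] and Ebert, Lauda and Vera [ELV] showed that every spin block is derived equivalent to a RoCK block.

Over $\mathcal O$, Kleshchev and Livesey [KL2] described the RoCK blocks with $d<p$, and Du and Huang [DH] treated these same blocks over smaller coefficient rings. Kleshchev's theorem also has an integral form. However, that form concerns a graded algebra whose generic fibre is not semisimple, so it does not describe the block over $\mathcal O$.

Let $A(p)$ be the Brauer tree order of a line with $\ell$ edges and an exceptional end vertex of multiplicity two (§2.2). For $p=3$ it is $\mathcal O[u]/(u^3-3u)$. Let
$$T_d\subseteq\big(M_d(A(p))^{\otimes d}\big)^{\mathfrak S_d}$$
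be the associated generalized Schur superalgebra (§2.3). Write $\mathcal C_m$ for the Clifford superalgebra of rank $m$, so that $\mathcal C_0=\mathcal O$. The main result, proved in §5.2, has no restriction on the defect group.

**Theorem A.** *Let $d\geq1$ and let $\rho$ be a $d$-Rouquier $\bar p$-core. Then $B^{\rho,d}$ is Morita superequivalent to $T_d\otimes\mathcal C_\varepsilon$, and $B^{\rho,d}_{\bar0}$ is Morita equivalent to $T_d\otimes\mathcal C_{1-\varepsilon}$.*

For $d<p$ the algebra $T_d$ is Morita superequivalent to a wreath superproduct, and we obtain a description of the kind found in [KL2]. Reduction to $\mathbb F$ gives back Kleshchev's description of $B^{\rho,d}$. In Section 6 we pass to arbitrary blocks.

**Theorem B.** *Let $d\geq1$ and let $\rho$ be any $\bar p$-core. As $\mathcal O$-algebras, $B^{\rho,d}$ is derived equivalent to $T_d\otimes\mathcal C_\varepsilon$, and $B^{\rho,d}_{\bar0}$ is derived equivalent to $T_d\otimes\mathcal C_{1-\varepsilon}$.*

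A Morita equivalence over $\mathcal O$ preserves decomposition matrices. Fayers, Kleshchev and Morotti [FKM] computed those of RoCK blocks with $d<p$. Corollary 5.3 gives a formula for all $d$, in terms of symmetric functions and the simple polynomial modules of $GL_d(\mathbb F)$. It uses the labels natural to $T_d$, which we do not match with the usual partition labels.

For $d<p$, it is shown in [KL2, §9.2] that a RoCK block is source algebra equivalent to its wreath product model when $p\equiv1\pmod4$. The other primes are left there as a question, which Section 7 settles.

**Theorem C.** *Let $p\equiv3\pmod4$, let $0<d<p$, and let $\rho$ be a $d$-Rouquier $\bar p$-core. Neither $B^{\rho,d}$ nor $B^{\rho,d}_{\bar0}$ is source algebra equivalent to its wreath product model from [KL2].*

Theorem A is deduced from Kleshchev's integral theorem by a rigidity argument. We first show that the block over $\mathcal O$ is, up to a Clifford twist, Morita equivalent to a fibre of a graded deformation of a quiver Hecke superalgebra. The deformation parameter $\hbar$ has degree $4$. This step adapts the isomorphism of Kang, Kashiwara and Tsuchioka [KKT]; Hu and Mathas [HM] gave deformed presentations of this sort for symmetric groups.

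We then show that over $\mathbb K$ the generalized Schur superalgebra has only one such deformation, up to rescaling $\hbar$. Over $\mathcal O$ that algebra is generated in degrees $0$ and $2$, below the degree of $\hbar$. So an isomorphism of deformations over $\mathbb K$ automatically preserves the integral forms. Unlike the method of [KL2], this gives no information on the source of the resulting bimodule.

Section 2 introduces the local algebras. Section 3 constructs the deformation and Section 4 proves rigidity. Theorems A, B and C are proved in Sections 5, 6 and 7.

## 2. Preliminaries

### 2.1. Generalities

Let $\pi$ be a uniformizer of $\mathcal O$ and $v$ the valuation. Every unit of $\mathcal O$ is a square, and we fix $\iota=\sqrt{-1}$. Tensor products of superalgebras are taken with the sign rule. We write $|\Lambda|$ for the algebra underlying a superalgebra $\Lambda$, and $\sim$ for Morita superequivalence. The latter is compatible with tensor products [KL2, §3.3], and $\mathcal C_2\sim\mathcal O$.

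**Lemma 2.1.** *If a superalgebra $B$ has an odd unit, then $B_{\bar0}$ is Morita equivalent to $|B\otimes\mathcal C_1|$.*

*Proof.* Let $c$ be the generator of $\mathcal C_1$ and put $f=(1+c)/2$. Then $f(B\otimes\mathcal C_1)f\cong B_{\bar0}$. An odd unit of $B$ conjugates $f$ to $1-f$, so $f$ is full. ∎

The variable $\hbar$ is even of degree $4$. For an $\mathcal O[\hbar]$-algebra $\mathcal E$ and $s\in\mathcal O$, put $\mathcal E(s)=\mathcal E/(\hbar-s)$.

### 2.2. Brauer tree orders

Take the quiver with vertices $0,\dots,\ell-1$, a loop $u$ at $0$, and arrows $a_{ij}=e_ia_{ij}e_j$ for $|i-j|=1$. All arrows, including $u$, are odd of degree $2$. Put
$$\mathsf l_0=u^2,\qquad \mathsf l_i=a_{i,i-1}a_{i-1,i}\ \ (i>0),\qquad \mathsf r_i=a_{i,i+1}a_{i+1,i}.$$
Let $\Bbbk$ be a commutative $\mathcal O$-algebra and $t\in\Bbbk$. Define $A(t)$ as the quotient of the path algebra over $\Bbbk$ in which all paths of length two with distinct endpoints vanish and
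$$\mathsf l_i+\mathsf r_i=te_i\quad(0\le i\le\ell-2),\qquad u^3=tu. \tag{2.1}$$
For $\ell\geq2$ the last relation follows from the others. The superalgebras $A(0)$ and $A(\hbar)$ are graded. Multiplying all arrows by a unit $s$ gives an isomorphism
$$A(s^2t)\cong A(t). \tag{2.2}$$

**Lemma 2.2.**

1. *$A(t)$ is $\Bbbk$-free on the $e_i$, the arrows and the $\mathsf l_i$.*
2. *$A(1)\cong\mathcal C_1\times M_{1|1}(\Bbbk)^{\ell-1}\times\Bbbk$.*
3. *The form $\tau_t$ with $\tau_t(\mathsf l_i)=(-1)^i$, and zero on the other basis elements, is a symmetrizing form.*

*Proof.* The $4\ell-1$ elements listed in (1) span $A(t)$. For $t=1$, define a map to the product in (2) as follows.

- In the first factor, send $e_0$ to $1$ and $u$ to the Clifford generator.
- In the $i$th matrix factor, send $e_{i-1},e_i,a_{i-1,i},a_{i,i-1}$ to the four matrix units.
- In the last factor, send $e_{\ell-1}$ to $1$.

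In each factor the unnamed generators go to zero. This is a surjection onto an algebra of rank $4\ell-1$, which proves (2). By (2.2), part (1) holds over $\mathcal O[t^{\pm1/2}]$. It therefore holds over $\mathcal O[t]$, and in general by base change.

For (3), symmetry follows from $\tau_t(\mathsf r_i)=\tau_t(\mathsf l_{i+1})$. The Gram matrix has determinant $\pm1$. ∎

### 2.3. Generalized Schur superalgebras

Let $\mathfrak a$ be the span of the $e_i$. The group $\mathfrak S_d$ permutes tensor factors with the sign rule. Put
$$\Sigma(t)=\big(M_d(A(t))^{\otimes d}\big)^{\mathfrak S_d},\qquad \Sigma^0=\big(M_d(\mathfrak a)^{\otimes d}\big)^{\mathfrak S_d},\qquad W(t)=A(t)^{\otimes d}\rtimes\mathfrak S_d .$$
The algebra $\Sigma^0$ is a product of tensor products of $\ell$ classical Schur algebras. For $x\in M_d(A(t))$ let
$$\partial x=\sum_{r=1}^d1^{\otimes(r-1)}\otimes x\otimes1^{\otimes(d-r)} .$$
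Define $T(t)$ to be the subalgebra of $\Sigma(t)$ generated by $\Sigma^0$ and all $\partial x$. Over $\mathcal O$, set $T_d=T(p)$.

By the generation theorem of Kleshchev and Muth [KM, §4], $T(t)$ over $\mathcal O$ is their generalized Schur superalgebra $T^{A(t)}_{\mathfrak a}(d,d)$. It has full rank in $\Sigma(t)$. Up to changing the signs of some arrows, $T(0)$ is the algebra $T^{\mathsf A_\ell}(d,d)$ of [K2].

Let $\xi=\sum_{w\in\mathfrak S_d}E_{w(1),w(1)}\otimes\dots\otimes E_{w(d),w(d)}\in\Sigma^0$. There is a standard isomorphism $\xi\Sigma(t)\xi\cong W(t)$. It sends $\xi\Sigma^0\xi$ to $\mathfrak a^{\otimes d}\rtimes\mathfrak S_d$, and $\xi\,\partial(E_{rr}x)\,\xi$ to the element $x$ in the $r$th tensor factor. Hence
$$\xi T(t)\xi\cong W(t). \tag{2.3}$$
By Schur–Weyl duality, $\xi$ is a full idempotent of $\Sigma^0$ whenever $d!$ is invertible. In that case it is also full in $T(t)$ and $\Sigma(t)$.

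**Lemma 2.3.** *$T(t)$ is generated by $\Sigma^0$ and the elements $\partial(E_{ab}x)$ with $x$ an arrow. In particular $T(0)$ is generated in degrees $0$ and $2$.*

*Proof.* The map $\partial$ preserves supercommutators, and $\partial M_d(\mathfrak a)\subseteq\Sigma^0$. For arrows $x,y$ and $a\ne b$ we have $[E_{ab}x,E_{bb}y]=E_{ab}xy$. On the diagonal,
$$[E_{aa}u,E_{aa}u]=2E_{aa}\mathsf l_0,\qquad [E_{aa}a_{i,i+1},E_{aa}a_{i+1,i}]=E_{aa}(te_i-\mathsf l_i+\mathsf l_{i+1}).$$
So every $\partial(E_{ab}\mathsf l_i)$ lies in the subalgebra with the stated generators. ∎

## 3. Deformed quiver Hecke superalgebras

### 3.1. The definition

Let $I=\{0,\dots,\ell\}$ index the simple roots of type $A_{2\ell}^{(2)}$. We have $(\alpha_0|\alpha_0)=2$, $(\alpha_\ell|\alpha_\ell)=8$, and $(\alpha_i|\alpha_i)=4$ otherwise. The null root is $\delta=2\alpha_0+\dots+2\alpha_{\ell-1}+\alpha_\ell$.

To $(\rho,d)$ attach $\theta=\operatorname{cont}(\rho)+d\delta=\sum m_i\alpha_i$, where $\operatorname{cont}$ is the residue content. Each row of $\rho$ has an odd number of boxes of residue $0$. Therefore
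$$n-m_0\equiv\varepsilon\pmod2. \tag{3.1}$$
Let $I^\theta$ be the set of words $\boldsymbol i=(i_1,\dots,i_n)$ of content $\theta$.

Set $Q_{ii}=0$, $Q_{ji}(y',y)=Q_{ij}(y,y')$, and $Q_{ij}=1$ for $|i-j|>1$. With $\underline y=y^2$ for $i=0$ and $\underline y=y$ for $i>0$, set
$$Q_{i,i+1}(y,y')=\begin{cases}\underline y-y'&\text{if }i+1<\ell,\\ (\underline y+\hbar)^2-y'&\text{if }i+1=\ell.\end{cases}$$

Let $\mathcal R_\theta$ be the quiver Hecke superalgebra [KKT] over $\mathcal O[\hbar]$ for these polynomials. Its generators are $e(\boldsymbol i)$, $y_r$ and $\psi_r$.

- The element $y_re(\boldsymbol i)$ has degree $(\alpha_{i_r}|\alpha_{i_r})$, and it is odd exactly when $i_r=0$.
- The element $\psi_re(\boldsymbol i)$ has degree $-(\alpha_{i_r}|\alpha_{i_{r+1}})$, and it is odd exactly when $i_r=i_{r+1}=0$.

Put $\sigma=-1$ if $\psi_re(\boldsymbol i)$ is odd, and $\sigma=1$ otherwise. On $e(\boldsymbol i)$ write
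$$\kappa_{rk}=\begin{cases}0&\text{if }i_r\ne i_k,\\ (y_k-y_r)^{-1}&\text{if }i_r=i_k\neq0,\\ (y_k-y_r)(y_k^2-y_r^2)^{-1}&\text{if }i_r=i_k=0.\end{cases}$$
The $e(\boldsymbol i)$ are orthogonal idempotents with sum $1$. They commute with the $y_r$, and $\psi_re(\boldsymbol i)=e(s_r\boldsymbol i)\psi_r$. The other relations, each multiplied on the right by $e(\boldsymbol i)$, are as follows.

- **(R1)** The pairs $y_r,y_k$ ($k\ne r$), $\ \psi_r,y_k$ ($k\neq r,r+1$) and $\psi_r,\psi_k$ ($|k-r|>1$) supercommute.
- **(R2)** $\psi_ry_{r+1}-\sigma y_r\psi_r=y_{r+1}\psi_r-\sigma\psi_ry_r=\delta_{i_r,i_{r+1}}$.
- **(R3)** $\psi_r^2=Q_{i_r,i_{r+1}}(y_r,y_{r+1})$.
- **(R4)** $\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r=\kappa_{r,r+2}\big(Q_{i_r,i_{r+1}}(y_{r+2},y_{r+1})-Q_{i_r,i_{r+1}}(y_r,y_{r+1})\big)$.

The right side of (R4) is a polynomial. Let $\mathcal H_\theta$ be the quotient of $\mathcal R_\theta$ by $y_1e(\boldsymbol i)$ for $i_1=0$ and by $e(\boldsymbol i)$ for $i_1\ne0$. It is a graded $\mathcal O[\hbar]$-superalgebra.

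The fibre $H_\theta=\mathcal H_\theta(0)$ is the usual cyclotomic quiver Hecke superalgebra of level one. Different sign conventions for the $Q_{ij}$ give isomorphic algebras, because the Dynkin diagram is a tree. The algebra $\mathbb F\otimes H_\theta$ is finite dimensional [KKO].

We use the following theorem of Kleshchev. It is proved in [K2] over a discrete valuation ring of characteristic zero and then reduced to fields. We need the integral statement, and we take $\mathcal O$ large enough for it to apply.

**Theorem 3.1** ([K2, Theorem C and §1.2]). *If $\rho$ is $d$-Rouquier, then the graded $\mathcal O$-superalgebras $H_\theta$ and $T(0)$ are graded Morita superequivalent.*

### 3.2. The Sergeev superalgebra

The affine Sergeev superalgebra $\mathcal Y$ over $\mathcal O$ [K1, Chapter 14] is generated by $\mathcal C_n\rtimes\mathfrak S_n$, with Clifford generators $c_r$, and by commuting even elements $x_1,\dots,x_n$. The relations are
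$$c_rx_k=(-1)^{\delta_{rk}}x_kc_r,\qquad s_rx_r=x_{r+1}s_r-1-c_rc_{r+1},\qquad s_rx_k=x_ks_r\ \ (k\ne r,r+1).$$
Multiplication $\mathcal O[x_1,\dots,x_n]\otimes(\mathcal C_n\rtimes\mathfrak S_n)\to\mathcal Y$ is bijective. Moreover
$$Y_n:=\mathcal Y/(x_1)\cong\mathcal C_n\rtimes\mathfrak S_n\cong\mathcal T_n\otimes\mathcal C_n .$$

Symmetric polynomials in the $x_r^2$ are central. Complete $\mathcal Y$ at the maximal ideal of this central subalgebra at which the $x_r^2$ take each value $i(i+1)$ modulo $\pi$ exactly $m_i$ times. Call the result $\hat{\mathcal Y}$. By the classification of superblocks [K1, Chapter 22],
$$Y_\theta:=\hat{\mathcal Y}/(x_1)\cong B^{\rho,d}\otimes\mathcal C_n. \tag{3.2}$$

Choose $q_i\in\mathcal O$ with $q_i^2=i(i+1)$. The completed polynomial subalgebra of $\hat{\mathcal Y}$ is a product of power series rings, one for each point $(\pm q_{i_1},\dots,\pm q_{i_n})$. Let $e(\boldsymbol i)$ be the idempotent at $(q_{i_1},\dots,q_{i_n})$, and let $e=\sum_{\boldsymbol i\in I^\theta}e(\boldsymbol i)$. Conjugation by the $c_r$ produces the remaining idempotents, so $e$ is full.

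We introduce coordinates on $e(\boldsymbol i)$. If $i_r<\ell$, Hensel's lemma gives a unique $z_r$ in the maximal ideal with
$$x_r^2=(i_r+z_r)(i_r+z_r+1).$$
Define
$$y_r=\begin{cases}\iota\,c_rx_r(1+z_r)^{-1/2}&\text{if }i_r=0,\\ z_r&\text{if }0<i_r<\ell,\\ x_r^2+\frac14&\text{if }i_r=\ell.\end{cases}$$
If $i_r=0$, then $y_r$ is odd, $y_r^2=z_r$, and $y_r$ anticommutes with every $c_k$. If $i_r\neq0$, then $y_r$ is a local coordinate in place of $x_r-q_{i_r}$. For $i_r=\ell$ this uses $q_\ell^2+\frac14=p^2/4$.

For $1\le j\le m_0$ put $\gamma_je(\boldsymbol i)=c_re(\boldsymbol i)$, where $r$ is the position of the $j$th zero of $\boldsymbol i$. The $\gamma_j$ generate a copy of $\mathcal C_{m_0}$.

Let $\mathcal P$ be the truncation by $e$ of the subalgebra generated by the power series and the $c_r$. Then $\mathcal Pe(\boldsymbol i)$ is the tensor product of $\mathcal C_{m_0}$ with the ring of power series in the supercommuting variables $y_r$. Filter $\hat{\mathcal Y}$ by the length of permutations. The basis theorem gives
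$$\operatorname{gr}(e\hat{\mathcal Y}e)=\mathcal P\rtimes\mathfrak S_n. \tag{3.3}$$

### 3.3. Intertwiners

Invert the central non-zero-divisor $\prod_{r\ne k}(x_r^2-x_k^2)$. When $r$ is fixed, we drop the subscript $r$ and denote the subscript $r+1$ by a prime. Consider
$$\phi_r=s_r+\frac1{x-x'}+cc'\frac1{x+x'} .$$
These elements satisfy the braid relations, and $\phi_r$ permutes the $x_k$ and the $c_k$ as $s_r$ permutes their indices [K1, §14.8]. Their squares are
$$\phi_r^2=F:=1-\frac1{(x-x')^2}-\frac1{(x+x')^2}.$$
If $x^2=b^2-\frac14$ and $x'^2=b'^2-\frac14$, then
$$F=\frac{\big((b+1)^2-b'^2\big)\big((b-1)^2-b'^2\big)}{(b^2-b'^2)^2}. \tag{3.4}$$
From now until Theorem 3.3, the $Q_{ij}$ are evaluated at $\hbar=p/2$. We define $\varphi_re(\boldsymbol i)$ according to $(i,j)=(i_r,i_{r+1})$.

**Case $i\neq j$.** Suppose $i<j$, and take $b=i+z+\frac12$ in (3.4). The denominator and the second factor of the numerator are units. The first factor is a unit unless $j=i+1$. If $j=i+1<\ell$, it is a unit times $z-z'$. If $j=i+1=\ell$, it equals $(z+p/2)^2-y'$. In every case $Q_{ij}/F$ is a unit. Put
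$$\varphi_r=\phi_r\,Q_{ij}F^{-1}\ \ \text{if }i<j,\qquad \varphi_r=\phi_r\ \ \text{if }i>j .$$

**Case $i=j\ne0$.** Put $\varphi_r=g\phi_r$, where $g$ is the symmetric unit
$$g=\frac{x-x'}{y-y'}\Big(1-(x-x')^2+\frac{(x-x')^2}{(x+x')^2}\Big)^{-1/2}.$$
Then $g^2F=-(y-y')^{-2}$.

**Case $i=j=0$.** Put $\varphi_r=-\frac\iota2\,g\,(c-c')\phi_r$, where
$$g=(1+z+z')\,g_0,\qquad g_0=\Big(\big(1-(z-z')^2\big)\big(1+\tfrac{z+z'}2\big)\Big)^{-1/2}.$$
By (3.4), $g^2F=-2(z+z')/(z-z')^2$. Also $\big((c-c')\phi_r\big)^2=-2F$.

In all three cases we obtain
$$\varphi_r^2=Q_{ij}(y,y')-\kappa_{r,r+1}^2,\qquad \varphi_ry_k=\pm y_{s_r(k)}\varphi_r, \tag{3.5}$$
with a minus sign exactly when $\varphi_r$ and $y_k$ are both odd. The $\varphi_r$ supercommute with the $\gamma_j$, and distant $\varphi_r$ supercommute with each other.

The $\varphi_r$ also satisfy the braid relations. Indeed, each normalizing unit is central in $\mathcal P$ and depends only on the two strands being crossed. So both sides of a braid relation acquire the same three units. If exactly two strands have colour $0$, both sides acquire the same Clifford factor. If all three do, we use
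$$(c_1-c_2)(c_1-c_3)(c_2-c_3)=(c_2-c_3)(c_1-c_3)(c_1-c_2).$$

**Lemma 3.2.** *The elements $\psi_r=\varphi_r+\kappa_{r,r+1}$ lie in $e\hat{\mathcal Y}e$. The symbol of $\psi_r$ in (3.3) is a unit of $\mathcal P$ times $s_r$. The $\psi_r$ supercommute with the $\gamma_j$, and (R1)–(R4) hold with $\hbar=p/2$.*

*Proof.* We first check that there are no poles. If $i\neq j$, then $x\pm x'$ are invertible on $e(\boldsymbol i)$.

If $i=j\ne0$, the idempotent $e(\boldsymbol i)$ commutes with $\phi_r$, while $e(\boldsymbol i)cc'e(\boldsymbol i)=0$. So on $e(\boldsymbol i)$,
$$\psi_r=g\,e(\boldsymbol i)s_re(\boldsymbol i)+\frac g{x-x'}-\frac1{y-y'} .$$
The poles cancel by the choice of $g$.

If $i=j=0$, we have
$$(c-c')(\phi_r-s_r)=2(cx-c'x')(x^2-x'^2)^{-1},\qquad x^2-x'^2=(z-z')(1+z+z').$$
Thus
$$\psi_r=-\tfrac\iota2g(c-c')\,e(\boldsymbol i)s_re(\boldsymbol i)+\frac{y\,(1-g_0\sqrt{1+z})-y'(1-g_0\sqrt{1+z'})}{z-z'} .$$
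Both brackets in the numerator vanish at $z=z'$, so again there is no pole. These formulas also give the symbols, since $c-c'$ is a unit.

Relation (R1) and the statement about the $\gamma_j$ follow from the corresponding facts for the $\varphi_r$. For $i=j$, the element $\kappa=\kappa_{r,r+1}$ satisfies
$$\kappa y'-\sigma y\kappa=y'\kappa-\sigma\kappa y=1,\qquad \varphi_r\kappa=-\kappa\varphi_r .$$
With (3.5), this gives (R2) and (R3).

For (R4) we may take $r=1$. Substitute $\psi=\varphi+\kappa$ and move the $\varphi$'s to the right. The terms with three factors $\varphi$ cancel.

If $i_1=i_3\ne i_2$, what remains is
$$\varphi_2\kappa_{12}\varphi_2-\varphi_1\kappa_{23}\varphi_1=\kappa_{13}\big(Q_{i_1i_2}(y_3,y_2)-Q_{i_1i_2}(y_1,y_2)\big).$$
If $i_1\neq i_3$, each side has at most one further term, and these terms agree.

If $i_1=i_2=i_3$, the coefficients of $\varphi_1\varphi_2$ and of $\varphi_2\varphi_1$ agree. The coefficients of $\varphi_1$ and of $\varphi_2$ agree by the identities
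$$\sigma\kappa_{12}\kappa_{23}=\kappa_{13}\kappa_{12}+\kappa_{23}\kappa_{13},\qquad \sigma\kappa_{23}\kappa_{12}=\kappa_{12}\kappa_{13}+\kappa_{13}\kappa_{23},$$
which are checked by clearing denominators. The $\kappa_{ab}^2$ are central among the coefficients, so the second identity shows that both constant terms equal $\sigma\kappa_{12}\kappa_{13}\kappa_{23}$. ∎

### 3.4. The block as a fibre

**Theorem 3.3.** *Let $\rho$ be any $\bar p$-core.*

1. *The elements constructed above define an isomorphism $\mathcal H_\theta(p/2)\otimes\mathcal C_{m_0}\cong eY_\theta e$.*
2. *$B^{\rho,d}\sim\mathcal H_\theta(p/2)\otimes\mathcal C_\varepsilon$.*
3. *$\mathcal H_\theta$ is free of finite rank over $\mathcal O[\hbar]$.*

*Proof.* The algebra $\mathcal H_\theta$ is bounded below, and its graded pieces are finitely generated over $\mathcal O$. By the graded Nakayama lemma, it is spanned over $\mathcal O[\hbar]$ by $N=\dim(\mathbb F\otimes H_\theta)$ homogeneous elements.

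(1) Symmetric polynomials in the $y_r^2$ are central in $\mathcal R_\theta(p/2)$. Let $\hat R$ be the completion of this algebra at $\pi$ and those symmetric polynomials with zero constant term. Lemma 3.2 gives a homomorphism
$$\hat R\otimes\mathcal C_{m_0}\to e\hat{\mathcal Y}e .$$
The source is spanned over $\mathcal P$ by the products $\psi_w$, one for a chosen reduced expression of each $w\in\mathfrak S_n$. Their images form a $\mathcal P$-basis, by (3.3) and Lemma 3.2. So the homomorphism is bijective.

The element $x_1$ commutes with $e$ and is normalized by the $c_r$. Hence $e(x_1)e$ is the ideal generated by $x_1e$. Now $x_1e(\boldsymbol i)$ is a unit multiple of $y_1e(\boldsymbol i)$ if $i_1=0$, and of $e(\boldsymbol i)$ otherwise. So $e(x_1)e$ corresponds to the cyclotomic ideal.

Finally, $\mathcal H_\theta(p/2)$ is finite over $\mathcal O$, and the $y_r$ are nilpotent in its reduction $\mathbb F\otimes H_\theta$. It is therefore unchanged by the completion.

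(2) By (1) and (3.2), $B^{\rho,d}\otimes\mathcal C_n\sim\mathcal H_\theta(p/2)\otimes\mathcal C_{m_0}$. Tensor with $\mathcal C_n$ and use (3.1).

(3) By (1), $\mathcal H_\theta(p/2)$ is $\mathcal O$-free. Its reduction has dimension $N$, so the $N$ spanning elements become a basis. The coefficients of a homogeneous relation among them are monomials $a\hbar^k$. These vanish at $\hbar=p/2$, and hence are zero. ∎

## 4. Rigidity

### 4.1. Hochschild cohomology

In this subsection the ground ring is $\mathbb K$ and $A=A(0)$. We take
$$HH^*(\Lambda,M)=\operatorname{Ext}^*_{\Lambda\otimes\Lambda^{\mathrm{sop}}}(\Lambda,M),$$
allowing morphisms of both parities, so that the Künneth formula holds. A subscript denotes the internal degree. In $A$, $W(0)$ and $\Sigma(0)$, an element of degree $2j$ has parity $j$. So cohomology classes of degree divisible by $4$ are even.

**Lemma 4.1.**

1. *$HH^0(A)_0=\mathbb K$ and $HH^0(A)_2=0$.*
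2. *$HH^1(A)$ vanishes in negative degrees.*
3. *$\dim HH^2(A)_{-4}\le1$.*
4. *If a graded $A^{\otimes m}$-superbimodule $M$ lives in degrees $\geq a$, then $HH^2(A^{\otimes m},M)$ lives in degrees $\geq a-6$.*

*Proof.* The first three terms of the minimal bimodule resolution of $A$ are generated by the vertices, the arrows and the minimal relations. The relations have degree $4$ if $\ell\geq2$, and degree $6$ if $\ell=1$. So the second term of the tensor product resolution of $A^{\otimes m}$ is generated in degrees at most $6$. This proves (4).

(1) The quiver is connected, which gives the first statement. A supercentral element of degree $2$ commutes with the $e_i$, so it is a multiple of $u$. But $u$ does not supercommute with itself.

(2) A class of negative degree is represented by a superderivation $\Delta$ that kills $\mathfrak a$ and the $a_{ij}$, and sends $u$ to some $\mu e_0$. Then $0=\Delta(u^3)=\mu u^2$, so $\mu=0$.

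(3) A class is determined by how the associated first-order deformation changes the minimal relations. For $\ell=1$ the only possible change is $u^3=\mu\hbar u$.

For $\ell\geq2$, the paths with distinct endpoints must remain zero, and the other relations become $\mathsf l_i+\mathsf r_i=\mu_i\hbar e_i$. For $i\le\ell-3$ we have
$$a_{i+1,i}(\mathsf l_i+\mathsf r_i)=a_{i+1,i}a_{i,i+1}a_{i+1,i}=(\mathsf l_{i+1}+\mathsf r_{i+1})a_{i+1,i}.$$
Flatness then forces $\mu_i=\mu_{i+1}$. ∎

**Proposition 4.2.** *Over $\mathbb K$, the space $HH^2(\Sigma(0))$ has dimension at most one in degree $-4$, and it vanishes in degrees $\le-8$.*

*Proof.* The idempotent $\xi$ is full, so we may replace $\Sigma(0)$ by $W(0)$. In characteristic zero,
$$HH^2(W(0))=\Big(\bigoplus_{w\in\mathfrak S_d}HH^2(A^{\otimes d},A^{\otimes d}w)\Big)^{\mathfrak S_d}.$$

Let $w\neq1$ and $M=A^{\otimes d}w$. Choose a tensor factor $A$ of $A^{\otimes d}$ that is moved by $w$. It acts on $M$ on the left and on the right through different tensor factors. So $M$ is free over $A\otimes A^{\mathrm{sop}}$, on generators of non-negative degree.

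The algebra $A\otimes A^{\mathrm{sop}}$ is self-injective with socle in degree $8$. Thus $M$ is injective over it, and
$$HH^2(A^{\otimes d},M)=HH^2(A^{\otimes(d-1)},M'),\qquad M'=\operatorname{Hom}_{A\otimes A^{\mathrm{sop}}}(A,M).$$
The image of a non-zero homogeneous element of $M'$ meets the socle of $M$, which lives in degrees $\geq8$. Since $A$ lives in degrees $\le4$, the module $M'$ lives in degrees $\geq4$. By Lemma 4.1(4), $w$ contributes only in degrees $\geq-2$.

Now let $w=1$. Lemma 4.1(4) excludes degrees $\le-8$. The Künneth formula and Lemma 4.1(1), (2) show that $HH^2(A^{\otimes d})_{-4}$ is a sum of $d$ copies of $HH^2(A)_{-4}$. These are permuted transitively by $\mathfrak S_d$, so Lemma 4.1(3) completes the proof. ∎

### 4.2. Integral deformations

**Theorem 4.3.** *Let $\mathcal E$ be a graded $\mathcal O[\hbar]$-superalgebra, free of finite rank over $\mathcal O[\hbar]$, with $\mathcal E(0)=T(0)$. There is $\lambda\in\mathcal O$ such that $\mathcal E(s)\cong T(\lambda s)$ for all $s\in\mathcal O$. The isomorphisms are the identity on $\Sigma^0$.*

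*Proof.* Both $\mathbb K\otimes\mathcal E$ and the algebras $\Sigma(\lambda\hbar)$ over $\mathbb K[\hbar]$, for $\lambda\in\mathbb K$, are graded deformations of $\mathbb K\otimes\Sigma(0)$.

We recall the standard obstruction theory; see [BG]. Suppose two such deformations are identified modulo $\hbar^m$. The difference of their multiplications modulo $\hbar^{m+1}$ is a $2$-cocycle of degree $-4m$. The identification extends modulo $\hbar^{m+1}$ if this cocycle is a coboundary. The process terminates, because cochains of sufficiently negative degree vanish. By Proposition 4.2, a graded deformation is therefore determined by its first-order class.

The class of $\Sigma(\hbar)$ is non-zero. Otherwise this deformation would be trivial, whereas over $\mathbb K$ its fibre at $1$ is semisimple and its fibre at $0$ is not. The class of $\Sigma(\lambda\hbar)$ is $\lambda$ times that of $\Sigma(\hbar)$. Hence there are $\lambda\in\mathbb K$ and a graded isomorphism
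$$\Theta:\mathbb K\otimes\mathcal E\to\Sigma(\lambda\hbar)$$
that reduces to the identity modulo $\hbar$.

Both sides are non-negatively graded, and $\hbar$ has degree $4$. So on both sides, reduction modulo $\hbar$ is bijective in degrees $0$ and $2$. Consequently $\Theta$ maps the degree $0$ and degree $2$ parts of $\mathcal E$ onto
$$\Sigma^0\qquad\text{and}\qquad\sum_{a,b,x}\Sigma^0\,\partial(E_{ab}x)\,\Sigma^0 .$$
Here $\Sigma^0$ is taken over $\mathcal O$ and $x$ runs over the arrows. By Lemma 2.3 and the graded Nakayama lemma, these two parts generate $\mathcal E$ over $\mathcal O[\hbar]$. So $\Theta(\mathcal E)$ is the $\mathcal O[\hbar]$-subalgebra generated by $\Sigma^0$ and the $\partial(E_{ab}x)$.

The element $u_1=\xi\,\partial(E_{11}u)\,\xi$ lies in $\Theta(\mathcal E)$ and satisfies $u_1^3=\lambda\hbar u_1$. As $\mathcal E$ is free over $\mathcal O[\hbar]$, it follows that $\lambda u_1\in\Theta(\mathcal E)$. By (2.3), $u_1$ belongs to an $\mathcal O$-basis of $T(0)$. Therefore $\lambda\in\mathcal O$.

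Finally, $\mathcal E(s)$ is $\mathcal O$-free, so $\Theta$ embeds it in $\mathbb K\otimes\Sigma(\lambda s)$. By Lemma 2.3 the image is $T(\lambda s)$. ∎

## 5. Main theorem

### 5.1. Schur elements

Let $\Lambda$ be a symmetric $\mathcal O$-order with $\mathbb K\otimes\Lambda$ semisimple. Over a splitting field, write a symmetrizing form as $\sum_\chi s_\chi^{-1}\chi$. Put
$$\operatorname{def}(\Lambda)=\max_\chi v(s_\chi).$$
Two symmetrizing forms differ by a central unit, so this does not depend on the form. It is a Morita invariant. It is also unchanged on passing to $f\Lambda f$, when the idempotent $f$ is full in $\mathbb K\otimes\Lambda$.

For a block of a finite group $G$ we can take $s_\chi=|G|/\chi(1)$. Thus a block with defect group $D$ has $\operatorname{def}=v(|D|)$.

**Lemma 5.1.** *For $0\ne t\in\mathcal O$ we have $\operatorname{def}|W(t)|=d\,v(t)+v(d!)$.*

*Proof.* Extend $\tau_t^{\otimes d}$ by zero on $A(t)^{\otimes d}w$ for $w\neq1$. This gives a symmetrizing form on $|W(t)|$. Over $\mathbb K(\sqrt t)$, the isomorphism (2.2) identifies $\tau_t$ with $t^{-1}\tau_1$. So the Schur elements of $W(t)$ are $t^d$ times those of $W(1)$.

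By Lemma 2.2(2), $|A(1)^{\otimes d}|$ is a product of matrix algebras over $\mathcal O$. By Clifford theory, $|W(1)|$ is Morita equivalent to a product of twisted group algebras of subgroups of $\mathfrak S_d$. The Schur elements of each of these divide $d!$. The last factor of $A(1)$ contributes $\mathcal O\mathfrak S_d$ itself. Hence $\operatorname{def}|W(1)|=v(d!)$. ∎

### 5.2. Main argument

**Theorem 5.2.** *If $\rho$ is $d$-Rouquier, then $\mathcal H_\theta(p/2)\sim T_d$.*

*Proof.* By Theorem 3.1, we can write $T(0)\cong fM(H_\theta)f$. Here $M(-)$ denotes a matrix superalgebra with suitable shifts of degree and parity, and $f$ is a full even idempotent of degree $0$.

Since $\mathcal H_\theta$ is bounded below, the kernel of $M(\mathcal H_\theta)\to M(H_\theta)$ is nilpotent in degree $0$. So $f$ lifts to an even idempotent $\tilde f$ of degree $0$. It is full by the graded Nakayama lemma.

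The algebra $\mathcal E=\tilde fM(\mathcal H_\theta)\tilde f$ is free over $\mathcal O[\hbar]$ by Theorem 3.3(3), and $\mathcal E(0)\cong T(0)$. Theorem 4.3 gives
$$\mathcal H_\theta(p/2)\sim\mathcal E(p/2)\cong T(t),\qquad t=\lambda p/2,\quad\lambda\in\mathcal O .$$

It remains to show that $\lambda$ is a unit. By Theorem 3.3(2) and Lemma 2.1, $|T(t)|$ is Morita equivalent to $B^{\rho,d}$ if $\varepsilon=0$, and to $B^{\rho,d}_{\bar0}$ if $\varepsilon=1$. So $|T(t)|$ is symmetric with semisimple generic fibre, and in particular $t\ne0$. The defect group has order $(pd)!_p$. By (2.3) and Lemma 5.1,
$$d\,v(t)+v(d!)=\operatorname{def}|T(t)|=v\big((pd)!\big)=d\,v(p)+v(d!).$$
Thus $t/p$ is a unit, and hence a square. The isomorphism (2.2) fixes $\mathfrak a$, so it gives $T(t)\cong T(p)=T_d$. ∎

*Proof of Theorem A.* Combine Theorem 5.2 with Theorem 3.3(2) and Lemma 2.1. ∎

### 5.3. Decomposition numbers

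Let $X_0,\dots,X_{\ell-1}$ be sets of $d$ variables each. Write $s_\lambda$ for Schur functions, $Q_\lambda$ for Schur's $Q$-functions, and $s_\lambda(X|Y)$ for hook Schur functions. Let $L(\mu)$ be the simple polynomial $GL_d(\mathbb F)$-module of highest weight $\mu$.

Let $\boldsymbol\lambda=(\lambda^{(0)},\dots,\lambda^{(\ell)})$ be a multipartition of $d$ with $\lambda^{(0)}$ strict. Define integers $d_{\boldsymbol\lambda\boldsymbol\mu}$ by
$$2^{-\lceil h(\lambda^{(0)})/2\rceil}\,Q_{\lambda^{(0)}}(X_0)\prod_{i=1}^{\ell-1}s_{\lambda^{(i)}}(X_{i-1}|X_i)\;s_{\lambda^{(\ell)}}(X_{\ell-1})=\sum_{\boldsymbol\mu}d_{\boldsymbol\lambda\boldsymbol\mu}\prod_{j=0}^{\ell-1}\operatorname{ch}L(\mu^{(j)})(X_j), \tag{5.1}$$
where $\boldsymbol\mu$ runs over the $\ell$-multipartitions of $d$.

**Corollary 5.3.** *Let $\rho$ be $d$-Rouquier. Consider the block $B^{\rho,d}$ if $\varepsilon=0$, and the block $B^{\rho,d}_{\bar0}$ if $\varepsilon=1$. Up to the order of rows and columns, its decomposition matrix is $(d_{\boldsymbol\lambda\boldsymbol\mu})$, with row $\boldsymbol\lambda$ occurring twice when $h(\lambda^{(0)})$ is odd.*

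*Proof.* By Theorem A we may work with $|T_d|$. Formal characters are taken with respect to the weight idempotents of $\Sigma^0$. They are preserved by reduction modulo $\pi$.

The proof of Theorem 5.2 identifies $\mathbb F\otimes T_d$ with $\mathbb F\otimes T(0)$, compatibly with $\Sigma^0$. This algebra is non-negatively graded, so its simple modules are those of $\mathbb F\otimes\Sigma^0$. Their characters are the products on the right of (5.1), and these are linearly independent.

Over $\mathbb K$, Lemma 2.2(2) and (2.2) express $M_d(A(p))$ as a product of a queer matrix superalgebra, $\ell-1$ copies of $M_{d|d}(\mathbb K)$, and $M_d(\mathbb K)$. So $\mathbb K\otimes T_d$ is a product of tensor products of the corresponding Schur superalgebras.

By Schur–Sergeev duality [CW, Chapter 3], its irreducible supermodules are indexed by the $\boldsymbol\lambda$. Their characters are given by the left side of (5.1), with the ceiling replaced by the floor. Such a supermodule is irreducible as a module if $h(\lambda^{(0)})$ is even. Otherwise it is the sum of two associate modules, which have the same formal character. ∎

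Taking $\boldsymbol\lambda$ concentrated in its last component, we see that this matrix contains the decomposition matrix of the classical Schur algebra $S(d,d)$.

## 6. Derived equivalences

Put $\mathsf H_\theta=\mathcal H_\theta(p/2)$ and $\bar{\mathsf H}_\theta=\mathbb F\otimes\mathsf H_\theta=\mathbb F\otimes H_\theta$. The bimodules of $i$-induction and $i$-restriction are
$$\mathsf H_{\theta+\alpha_i}e(\theta,i)\qquad\text{and}\qquad e(\theta,i)\mathsf H_{\theta+\alpha_i},$$
where $e(\theta,i)$ is the sum of the $e(\boldsymbol i)$ over words ending in $i$. Call a superbimodule *admissible* if it is a direct summand of a finite sum of tensor products of these bimodules and their parity shifts. We use the same word over $\mathbb F$.

We need the following result over $\mathbb F$. For $i\ne0$ it is due to Chuang and Rouquier [CR], [Ro]. For $i=0$ it is proved in [BK] and [ELV]. The last assertion comes from applying their theorems to the action on bimodules.

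**Theorem 6.1.** *Suppose $\Lambda_0-\theta'=s_i(\Lambda_0-\theta)$. The Rickard complex $C$ is a bounded complex of admissible $(\bar{\mathsf H}_{\theta'},\bar{\mathsf H}_\theta)$-superbimodules that induces a derived equivalence. Tensoring with $C$ is also an equivalence on homotopy categories of graded superbimodules. In particular, every chain map $C\to C[2]$ of superbimodules is null-homotopic.*

We lift $C$ by Rickard's method [Ri, §5].

**Lemma 6.2.** *If $M$ and $M'$ are admissible over $\mathcal O$, then every superbimodule homomorphism $\mathbb F\otimes M\to\mathbb F\otimes M'$ lifts to $\mathcal O$.*

*Proof.* We may assume that $M$ and $M'$ are tensor products of induction and restriction bimodules.

The formulas of §§3.2–3.3 are compatible with the inclusions $Y_n\subset Y_{n+1}$. Consider the summand of the $(Y_{n+1},Y_n)$-bimodule $Y_{n+1}$ that lies in the given superblocks and on which $x_{n+1}\equiv q_i$. Under Theorem 3.3(1) and truncation by $e$, it corresponds to the outer tensor product of the $i$-induction bimodule with a Clifford superalgebra. The same holds for restriction.

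So there are non-zero $\mathcal O$-free Clifford superbimodules $Z$ and $Z'$ such that $M\boxtimes Z$ and $M'\boxtimes Z'$ correspond to summands of bimodules of the form $Y_{n_1}\otimes_{Y_{n_2}}Y_{n_3}\otimes\cdots$.

Each $Y_n$ is a twisted group algebra of $C_2\wr\mathfrak S_n$. The bimodules just written have bases that are permuted up to sign by the two groups and by the parity operator. As $p$ is odd, they are $p$-permutation modules for a finite group, and homomorphisms between $p$-permutation modules lift. Reduction is therefore surjective on
$$\operatorname{Hom}(M\boxtimes Z,M'\boxtimes Z')=\operatorname{Hom}(M,M')\otimes\operatorname{Hom}(Z,Z').$$
Clifford superalgebras are separable and have a unique irreducible supermodule up to parity. So the second factor is non-zero and commutes with reduction. The lemma follows. ∎

*Proof of Theorem B.* By Lemma 6.2 and the lifting of idempotents, the terms of $C$ lift to admissible superbimodules over $\mathcal O$. Lift the differential to a map $\mathsf d$.

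Suppose $\mathsf d^2\equiv0\pmod{\pi^j}$. Then $\pi^{-j}\mathsf d^2$ reduces to a chain map $C\to C[2]$, which is null-homotopic. Lift a homotopy and subtract $\pi^j$ times the lift from $\mathsf d$. This achieves $\mathsf d^2\equiv0\pmod{\pi^{j+1}}$. In the limit we obtain a complex $\tilde C$ that reduces to $C$.

The terms of $\tilde C$ are finitely generated and projective on each side. The natural maps from $|\mathsf H_\theta|$ and $|\mathsf H_{\theta'}|$ to the two one-sided endomorphism complexes of $\tilde C$ are quasi-isomorphisms modulo $\pi$. By Nakayama's lemma they are quasi-isomorphisms. So $\tilde C$ induces a derived equivalence. The same argument applies to $\tilde C\boxtimes\mathcal C_1$.

The weights $\Lambda_0-\theta$ with a given $d$ form one Weyl group orbit, and this orbit contains a RoCK weight [K2, §1.2]. By Theorem 5.2, $|\mathsf H_\theta\otimes\mathcal C_a|$ is thus derived equivalent to $|T_d\otimes\mathcal C_a|$ for $a=0,1$. Theorem 3.3(2) and Lemma 2.1 finish the proof. ∎

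## 7. Source algebra equivalences

Let $0<d<p$ and let $\rho$ be $d$-Rouquier. Put $G=\tilde{\mathfrak S}_n$. Let $N$ be the normalizer in $G$ of the preimage of $\mathfrak S_p^{\times d}$, and let $D=D_1\times\dots\times D_d\cong C_p^{\times d}$ be the standard defect group.

The wreath product model of $B^{\rho,d}$ is its Brauer correspondent $b$ in $N$. The model of $B^{\rho,d}_{\bar0}$ is $b_{\bar0}$. As in [KL2], a source algebra equivalence is a Morita equivalence induced by a bimodule with trivial source.

By [KL2, Theorem A and §9.1], there is a bimodule $\mathbf X$ that induces a Morita equivalence between $b$ and $B^{\rho,d}$ and satisfies
$$\mathbf X\ \big|\ \operatorname{Ind}_{\Delta D}^{G\times N}\mathbf U,\qquad \mathbf U=\Omega^\ell_{D_1}(\mathcal O)\boxtimes\dots\boxtimes\Omega^\ell_{D_d}(\mathcal O). \tag{7.1}$$

Write $J_a$ for the indecomposable $\mathbb FC_p$-module of dimension $a$. Let $\mathcal S$ be the set of those $a$ for which $J_a$ is a source of a simple $B^{\varnothing,1}$-module.

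**Lemma 7.1.** *Exactly one of $1$ and $p-1$ belongs to $\mathcal S$.*

*Proof.* The Brauer tree of $B^{\varnothing,1}$ is a line without exceptional vertex, and its two end characters are associates [KL2, §6.1]. These two characters take the same value on an element $x$ of order $p$.

By Green's walk [Gr], the simple module at an end of the tree is a Heller translate of a trivial source module. So its source is $J_1$ or $J_{p-1}$.

Now let $L$ be simple. If $L$ has source $J_1$, it lifts to a trivial source lattice, whose character is positive at $x$. If $L$ has source $J_{p-1}$, then $\Omega L$ has trivial source. So $L$ lifts to a lattice whose character is negative at $x$. In either case the character has irreducible reduction, and hence is an end character. Thus the two cases cannot both occur. ∎

*Proof of Theorem C.* A source algebra equivalence preserves the existence of a simple module with trivial source. We show that exactly one of $b$ and $B^{\rho,d}$ has such a module. By Knörr's theorem [Kn], all simple modules of both blocks have vertex $D$.

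Let $L$ be a simple $b$-module. Restrict it to the normal subgroup of $N$ generated by the $d$ copies of $\tilde{\mathfrak A}_p$. By Clifford theory, the restriction is a sum of conjugates of an outer tensor product of simple $B^{\varnothing,1}_{\bar0}$-modules. Every such product occurs for some $L$.

It follows that the summands of $\operatorname{Res}_DL$ with vertex $D$ are
$$J_{a_1}\boxtimes\dots\boxtimes J_{a_d},$$
for a tuple $(a_1,\dots,a_d)\in\mathcal S^d$ determined up to permutation. Every tuple in $\mathcal S^d$ arises. In particular, $b$ has a simple module with trivial source if and only if $1\in\mathcal S$.

Since $p\equiv3\pmod4$, the integer $\ell$ is odd. So $\mathbf U$ reduces to $J_{p-1}\boxtimes\dots\boxtimes J_{p-1}$. By (7.1), the simple module $\mathbf X\otimes_bL$ is a summand of $\operatorname{Ind}_D^G(\mathbf U\otimes\operatorname{Res}_DL)$. For $a<p$, the module $J_{p-1}\otimes J_a$ is the sum of $J_{p-a}$ and a free module. So, up to permuting the factors, $\mathbf X\otimes_bL$ has source
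$$J_{p-a_1}\boxtimes\dots\boxtimes J_{p-a_d}.$$
Hence $B^{\rho,d}$ has a simple module with trivial source if and only if $p-1\in\mathcal S$. By Lemma 7.1, the two blocks are not source algebra equivalent.

Restriction to a subgroup of index two does not change the sources of simple modules, since $p$ is odd. So the same argument separates $b_{\bar0}$ from $B^{\rho,d}_{\bar0}$. ∎
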